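# Phononic frequency combs on both sides of resonance via three-mode parametric three-wave mixing

Claude

*Autonomous unpublished manuscript*

**Phononic frequency combs have been observed in systems of two and of three parametrically coupled modes, but their existence conditions are known only for two. There, the onset of a comb requires a finite detuning to one particular side of the driven mode. This paper solves the onset problem for the three-mode envelope equations, for all damping rates and detunings, and shows that unequal damping of the two daughter modes can remove both restrictions. Stable combs can set in on the forbidden side if and only if the daughter damping rates differ and their arithmetic mean exceeds the damping rate of the driven mode. They can set in exactly on resonance if and only if the same holds with the harmonic mean. An exact law is also derived for the opposite shifts of the daughter frequencies that accompany the comb.**

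Phononic frequency combs, the mechanical counterparts of optical combs, were predicted in [1] and first generated by three-wave mixing of two modes in [2]. Ganesan, Do and Seshia then observed a comb in which a driven mode excites two distinct daughter modes [3]. Their comb appeared on one side of the resonance. The two daughter frequencies followed the drive frequency with different slopes, and they moved oppositely with drive level only when the comb was present. These observations were left without a theory.

The closest theory is that of Qi, Menyuk, Gorman and Ganesan [4] for two modes, on which recent work builds [5]. Its instability condition coincides with that of the optical parametric oscillator [6], whose three-mode equations reduce to two modes when the daughters are equally damped [7]. For unequal damping, the stationary state and its characteristic polynomial were studied in [8], in connection with noise spectra in the stable regime. Unequal daughters have also been treated for a self-excited parent mode [9], which is a different system. Here we follow the Routh–Hurwitz approach of [4,6] and treat the externally driven problem in general.

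We first recall the two-mode result. Let mode $j$ have frequency $\omega_j$ and amplitude damping rate $\Gamma_j$, and let $\omega_d$ be the drive frequency. Put $\gamma=\Gamma_1/2\Gamma_2$, $\Delta=(\omega_d-\omega_1)/2\Gamma_2$ and $\delta=(\omega_d-2\omega_2)/2\Gamma_2$. The stationary parametric response becomes oscillatory at a sufficiently large drive if and only if [4,6]

$$\gamma(1+\gamma)+\Delta(\Delta+\delta)<0. \tag{1}$$

Hence $\Delta\delta<0$ is necessary. Onset is impossible at $\omega_d=\omega_1$, and on the side of $\omega_1$ facing away from $2\omega_2$.

We now turn to three modes with $\omega_d\approx\omega_1\approx\omega_2+\omega_3$. Put $\Gamma=\Gamma_2+\Gamma_3$ and

$$\gamma=\frac{\Gamma_1}{\Gamma},\quad \gamma_{2,3}=\frac{\Gamma_{2,3}}{\Gamma},\quad \Delta=\frac{\omega_d-\omega_1}{\Gamma},\quad \delta=\frac{\omega_d-\omega_2-\omega_3}{\Gamma},\quad \varepsilon=\gamma_2-\gamma_3,\quad \kappa=1-\varepsilon^2 .$$

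The arithmetic and harmonic means of $\Gamma_2,\Gamma_3$ are $\Gamma_A=\Gamma/2$ and $\Gamma_H=\kappa\Gamma/2$. Let $a,b,c$ be the envelopes of the three modes about the frequencies

$$\omega_d,\qquad \omega_x^0=\omega_2+\Gamma_2\delta,\qquad \omega_y^0=\omega_3+\Gamma_3\delta, \tag{2}$$

so that $\omega_x^0+\omega_y^0=\omega_d$. As in [4], we keep the resonant quadratic couplings, taken to derive from a potential, and make the slowly varying envelope approximation. After rescaling the amplitudes, and with a prime denoting $d/d\tau$ for $\tau=\Gamma t$,

$$a'=-(\gamma+i\Delta)a-bc+F,\qquad b'=-\gamma_2(1+i\delta)b+ac^*,\qquad c'=-\gamma_3(1+i\delta)c+ab^* . \tag{3}$$

All results below concern (3). The variables $w=bc$, $M=|b|^2-|c|^2$ and $N=|b|^2+|c|^2=\sqrt{M^2+4|w|^2}$ obey the closed five-dimensional system

$$a'=-(\gamma+i\Delta)a-w+F,\qquad w'=-(1+i\delta)w+aN,\qquad M'=-M-\varepsilon N . \tag{4}$$

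By a *comb* we mean a nonconstant periodic solution of (4) with $w\neq0$. It is *stable* if it is orbitally asymptotically stable in (4). If its frequency is $\omega$, then $b'/b$ is periodic, and so

$$b=e^{i\nu\tau}\sum_j b_je^{ij\omega\tau},\qquad c=e^{-i\nu\tau}\sum_j c_je^{ij\omega\tau} \tag{5}$$

for some real $\nu$. The spectrum thus consists of three sets of lines of common spacing $\Omega=\Gamma\omega$, about $\omega_d$, $\omega_x^0+\Gamma\nu$ and $\omega_y^0-\Gamma\nu$. This is the structure seen in [3].

The stationary parametric states of (4) have $N=I>0$, $M=-\varepsilon I$, $w=aI/(1+i\delta)$ and $|a|^2=\kappa(1+\delta^2)/4$. With $Z=\Delta\delta$, the corresponding drive is

$$F^2=\tfrac{\kappa}{4}\left[(I+\gamma-Z)^2+(\Delta+\gamma\delta)^2\right]. \tag{6}$$

Its value at $I=0$ is the parametric threshold $F_p^2$. We call $I>I_0=\max(0,Z-\gamma)$ the *upper branch*. There $F$ increases with $I$, so $I$ measures the drive level.

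To describe the dependence on drive level, define

$$g=1+\gamma,\quad h=2g-\kappa,\quad A=\gamma^2+\Delta^2,\quad B=1+\varepsilon^2\delta^2,\quad S=A+B+4\gamma,$$

$$T=2(A+\gamma B),\quad U=2gS-T>0,\quad R=T+\kappa(Z-\gamma),$$

$$L=g(\gamma+\varepsilon^2)+(\Delta+\delta)(\Delta+\varepsilon^2\delta), \tag{7}$$

and

$$\xi(I)=\frac{2gAB+(R-2gL)I}{U+hI},\qquad p(\xi)=\xi^2-S\xi+AB,\qquad H(I)=(U+hI)^2\left[LI-p(\xi(I))\right]. \tag{8}$$

The function $H$ is a polynomial of degree at most three.

**Result 1.** *The upper branch is stable where $H>0$ and has an oscillatory instability where $H<0$. At each simple zero of $H$ on this branch a family of combs bifurcates, with initial spacing $\Omega=\Gamma\sqrt{I+\xi(I)}$. Moreover:*

*(i) If $L<0$, there is exactly one threshold, and the branch is unstable at all higher drives.*

*(ii) If $L=0$, the same holds when $p(R/h)>0$. Otherwise the branch is always stable.*

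*(iii) If $L>0$, the unstable set is empty or a single bounded window. It is the part of the upper branch between the positive zeros of $H$. Two distinct such zeros exist exactly when $H$ has a positive discriminant and a negative coefficient.*

To prove this, let $r$, $\varphi$, $\rho$ be the perturbations of $\ln|w|$, $\arg w$, $\ln|b/c|$, and let $y$ be $1+i\delta$ times the relative perturbation of $a$. Since $N=2|w|\cosh\ln|b/c|$ and $M=2|w|\sinh\ln|b/c|$, linearizing (4) gives

$$r'+i\varphi'=y-(1+i\delta)(\varepsilon\rho+i\varphi),\qquad \rho'=\varepsilon r'-\kappa\rho,\qquad y'=-(\gamma+i\Delta)y-I(r+i\varphi).$$

Eliminating $\rho$ and $y$ leaves a $2\times2$ determinant, and the characteristic polynomial is

$$P(\lambda)=\lambda\left[(\lambda+\gamma)^2+\Delta^2\right]\left[(\lambda+1)^2+\varepsilon^2\delta^2\right]+I\left[(\lambda+\gamma)(\lambda+1)(2\lambda+\kappa)-Z\big((1+\varepsilon^2)\lambda+\kappa\big)\right]+I^2(\lambda+\kappa). \tag{9}$$

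Writing $P=\lambda^5+k_1\lambda^4+\dots+k_5$, we have

$$k_1=2g,\quad k_2=S+2I,\quad k_3=T+(2g+\kappa)I,\quad k_4=\Phi(I),\quad k_5=\kappa I(I+\gamma-Z).$$

Here, with $v=u+\gamma-Z$ and $G=\Delta^2+\gamma^2B$,

$$\Phi(u)=u^2+(S-L)u+AB=\kappa uv+\varepsilon^2(v-\gamma)^2+(2\gamma+\kappa)u+G. \tag{10}$$

States with $0<I<Z-\gamma$ have $k_5<0$ and are unstable. On the upper branch every $k_j$ is positive, so $P$ has no nonnegative real root.

The second Hurwitz determinant is $H_2=k_1k_2-k_3=U+hI>0$. Direct substitution gives $x:=(k_1k_4-k_5)/H_2=I+\xi(I)$. The fourth Hurwitz determinant is therefore

$$H_2(k_3k_4-k_2k_5)-(k_1k_4-k_5)^2=-H_2^2\,(x^2-k_2x+k_4)=H(I).$$

By the Liénard–Chipart criterion [10], a quintic with positive coefficients is stable exactly when these two determinants are positive. By Orlando's formula [10], $H=\prod_{i<j}(\lambda_i+\lambda_j)$ over the roots of $P$. So $H<0$ excludes imaginary roots and implies a growing oscillation.

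If $H=0$, then $x^2-k_2x+k_4=0$, so $x>0$, and

$$P=(\lambda^2+x)\left[\lambda^3+k_1\lambda^2+(k_2-x)\lambda+k_5/x\right].$$

The cubic factor is stable, because its Hurwitz determinant equals $H_2$. At a simple zero of $H$, Orlando's formula shows that the pair $\pm i\sqrt x$ crosses the imaginary axis transversally. The Hopf theorem [11] then gives the combs.

It remains to count the zeros. We have $H(0)=4\gamma AB[(A-B)^2+2gT]>0$. In the variable $\theta=hI/(U+hI)\in[0,1)$, the function $\xi$ is affine, and

$$\frac{H}{H_2^2}=\frac{LU}{h}\,\frac{\theta}{1-\theta}-p(\xi).$$

For $L\le0$, which forces $Z<0$ and $I_0=0$, this is concave in $\theta$ and positive at $\theta=0$. As $\theta\to1$ it tends to $-\infty$ if $L<0$, and to $-p(R/h)$ if $L=0$. This proves (i) and (ii). For $L>0$, the leading coefficient $h^2L$ and the constant term of $H$ are both positive. So $H$ has a negative zero and at most two positive ones, and Descartes' rule gives (iii). ∎

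For $\varepsilon=0$, $P$ is $\lambda+1$ times a quartic whose third Hurwitz determinant is $2\gamma A(A+h)+h^2LI$. No window is then possible, and $L<0$ reduces to (1).

We next consider the drive frequency. For a given device the mismatch $\Sigma=\Delta-\delta=(\omega_2+\omega_3-\omega_1)/\Gamma$ is fixed, and

$$L=g(\gamma+\varepsilon^2)+(2\Delta-\Sigma)\left[(1+\varepsilon^2)\Delta-\varepsilon^2\Sigma\right].$$

Thus $L<0$ is a single band of drive frequencies, present exactly when $\kappa^2\Sigma^2>8g(1+\varepsilon^2)(\gamma+\varepsilon^2)$. It lies between $\Delta=\varepsilon^2\Sigma/(1+\varepsilon^2)$ and $\Delta=\Sigma/2$, on the side of $\omega_1$ facing $\omega_2+\omega_3$. This band is one-sided, like the comb region of [3]. The windows in (iii) have no two-mode analogue, and they need not respect this side.

**Result 2.** *Fix the three damping rates.*

*(a) The upper branch is unstable for some drive level and some detunings with $\Delta\delta>0$ if and only if $\Gamma_2\ne\Gamma_3$ and $\Gamma_1<\Gamma_A$.*

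*(b) It is unstable for some drive level and some mismatch at $\omega_d=\omega_1$ if and only if $\Gamma_2\ne\Gamma_3$ and $\Gamma_1<\Gamma_H$.*

*When these conditions fail, $H>0$ on the whole upper branch for the detunings concerned, so no comb bifurcates from it.*

Sufficiency will follow from Result 3. For necessity, the case $\varepsilon=0$ was settled above. Let $Z\ge0$, so that $L>0$, and suppose that $H\le0$ somewhere on the upper branch. Then $H$ has a zero $I>I_0$. At this zero, (8) gives

$$p(\xi)=LI>0,\qquad I(R-h\xi)=\xi(2g\xi-T). \tag{11}$$

We first show that $\xi<0$. Comparing

$$R=2\gamma g+2\Delta^2+2\gamma\varepsilon^2\delta^2+\kappa(Z-\gamma)$$

with (7) term by term gives $R<2gL$. Hence $\xi(I)<\xi(0)$. Since $p(\xi(0))<0<p(\xi)$, the number $\xi$ lies below both roots of $p$.

The number $T/2g$ lies between $A$ and $B$, and $p(\xi)=(A-\xi)(B-\xi)-4\gamma\xi$. Therefore $p(T/2g)<0$, and so $\xi<T/2g$. Also

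$$R-hT/2g=\kappa(T/2g-\gamma+Z)\ge0,$$

so $R-h\xi>0$. The second equation of (11) now forces $\xi<0$.

Put $u=-\xi>0$, $v=u+\gamma-Z$ and $E=T+2gu$, so that $R+hu=E-\kappa v$. Since $I-u=x>0$, (11) gives $v>0$. Eliminating $I$ from (11) yields

$$Q:=E\,\Phi(u)-\kappa v\,(u^2+Su+AB)=0. \tag{12}$$

Suppose that $\gamma\ge1/2$. Then $E-u-S\ge2u-4\gamma$ and $E\ge2(u+\gamma)\ge2v$. Using (10) and $AB=G+\varepsilon^2Z^2$,

$$Q\ge\kappa uv(2u-4\gamma)+2v(2\gamma u+G)-\kappa v(G+\varepsilon^2Z^2)\ge v\left(2\kappa u^2+G-\kappa\varepsilon^2Z^2\right).$$

The last expression is positive, because $Z^2<2u^2+2\gamma^2$, $G\ge\gamma^2$ and $\kappa\varepsilon^2\le1/4$. This contradicts (12) and proves necessity in (a).

Suppose instead that $Z=0$ and $\gamma\ge\kappa/2$. Then $S-L=2\gamma+\kappa g$, and

$$Q=hu^3+\left[T+2g(2\gamma+\kappa g)-\kappa S-\kappa\gamma\right]u^2+\left[T(2\gamma+\kappa g)+hAB-\kappa\gamma S\right]u+(T-\kappa\gamma)AB .$$

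Here $\kappa S\le T+4\kappa\gamma$, $T\ge2\gamma g$ and $g^2\ge4\gamma$, so all four coefficients are positive. This again contradicts (12) and proves necessity in (b). ∎

An oscillatory instability does not by itself guarantee an observable comb. The next result shows that both bounds are attained by stable combs.

**Result 3.** *Let $\Gamma_2\ne\Gamma_3$.*

*(a) If $\Gamma_1<\Gamma_A$, take $|\Delta|$ sufficiently large, and then $|\delta|$ sufficiently large with $\Delta\delta>0$. A stable comb bifurcates supercritically from the upper branch as $F$ increases through a threshold $F_c$.*

*(b) If $\Gamma_1<\Gamma_H$, the same holds at $\omega_d=\omega_1$ for all sufficiently large $|\delta|$. As $|\delta|\to\infty$, the threshold and the initial spacing satisfy*

$$\frac{F_c^2}{F_p^2}\to\frac{1-\Gamma_1/\Gamma_A}{1-\Gamma_1/\Gamma_H},\qquad \Omega\to\frac{\Gamma_1}{\sqrt{1-\Gamma_1/\Gamma_H}} . \tag{13}$$

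By complex conjugation we may take $\delta>0$. Put

$$I=\delta J,\qquad d=J-\Delta,\qquad K=\kappa dJ/\varepsilon^2,\qquad \sigma=1-2\gamma>0 .$$

As $\delta\to\infty$ at fixed $J$ and $\Delta$,

$$\frac{P}{\varepsilon^2\delta^2}\to C(\lambda)=\lambda\left[(\lambda+\gamma)^2+d^2\right]+K(\lambda+1),\qquad \frac{H}{2\varepsilon^6\delta^6}\to2\gamma^3-\frac{(\kappa-2\gamma)d^2+\sigma\kappa\Delta d}{\varepsilon^2}.$$

The limit of $H$ has a simple positive zero with negative slope in both cases. In (a) this zero tends to $0$ as $\Delta\to\infty$. In (b) it is given by $d^2=2\gamma^3\varepsilon^2/(\kappa-2\gamma)$. The zero persists for large finite $\delta$, so Result 1 gives a Hopf point. In the limit,

$$K=2\gamma\omega^2,\qquad \gamma^2+d^2=\sigma\omega^2,\qquad C(\lambda)=(\lambda+2\gamma)(\lambda^2+\omega^2). \tag{14}$$

Together with (6), this gives (13).

At the Hopf point the critical oscillation $ze^{i\omega\tau}$ obeys $z'=\ell|z|^2z+\dots$. The bifurcating comb is stable, and lies on the unstable side of the threshold, if $\operatorname{Re}\ell<0$ [11].

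The coefficient $\ell$ can be evaluated at $\delta=\infty$, for the following reason. Divide $a,w,M,N,F$ by $\delta$ and put $\eta=1/\delta$. Only the second equation of (4) changes, and it becomes

$$\eta(w'+w)=-iw+aN .$$

The coefficient $\ell$ is obtained by solving the linearized equations at the exponents $0$ and $2i\omega$ and projecting on the simple root $i\omega$. The determinant of these equations is $\eta^2P\to\varepsilon^2C$. By (14), this limit is nonzero at $0$ and $2i\omega$ and has a simple zero at $i\omega$. Hence $\ell$ is continuous at $\eta=0$.

At $\eta=0$ we have $w=-iaN$. With $m=-M/\varepsilon$,

$$a'=-\left[\gamma+i(\Delta-N)\right]a+F,\qquad N=m+m',\qquad 1-4|a|^2=\varepsilon^2m^2/N^2 .$$

Let $D=d/d\tau$ and $\beta=d/J$, and let $a_0$ be the stationary value of $a$. Define real variables $\mu,\chi,X,Y$ by

$$m=J(1+\beta\mu),\qquad \chi=(D+1)\mu,\qquad (\gamma+id)\,a/a_0=\gamma+d^2X+id(1+Y).$$

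The first equation becomes

$$(D+\gamma)X+Y=-\chi(1+Y),\qquad (D+\gamma)Y-d^2X=\chi(\gamma+d^2X). \tag{15}$$

It also gives $(D+2\gamma)s=2d^2X$ for $s=|a/a_0|^2-1$. The constraint reads $\kappa s/\varepsilon^2=1-m^2/N^2$. Therefore

$$KX=(D+2\gamma)(\mu'+f/2),\qquad f=-\beta(2\mu\mu'+3\mu'^2)+\beta^2(2\mu^2\mu'+6\mu\mu'^2+4\mu'^3)+\dots \tag{16}$$

Eliminating the linear terms in $X$ and $Y$,

$$(D+2\gamma)C(D)\mu=-\tfrac12(D+2\gamma)\left[(D+\gamma)^2+d^2\right]f-K\left[(D+\gamma)(\chi Y)+d^2\chi X\right]. \tag{17}$$

Set $\lambda=i\omega$ from now on. Expand each variable as

$$X=X_0|z|^2+\left(X_1ze^{\lambda\tau}+X_2z^2e^{2\lambda\tau}+\text{c.c.}\right)+\dots$$

In case (a), $d$ and $\beta$ tend to zero and $K\to2\gamma^3/\sigma$ as $\Delta\to\infty$. The expansion of (15) and (16) is continuous in this limit, so we may set $d=\beta=0$. Then $\gamma\chi=(D+\gamma)Y$, and the equations reduce, up to an overall factor $D+2\gamma$, to

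$$C(D)Y=-\tfrac K2(D+1)Y^2 .$$

With $Y_1=1$, the second order gives $Y_0=-1$ and $Y_2=\gamma(1+2\lambda)/[6(\lambda+\gamma)]$. The third order gives $2\lambda(\lambda+2\gamma)\ell=-K(1+\lambda)(Y_0+Y_2)$. Hence

$$\operatorname{Re}\ell=-\frac{K\sigma\left[\gamma^2+(2-\gamma)\omega^2\right]}{4(4\gamma^2+\omega^2)(\gamma^2+\omega^2)}<0 .$$

In case (b), $\beta=1$. By (14), $K=-2\gamma\lambda^2$ and $d^2=-\sigma\lambda^2-\gamma^2$. Take $\mu_1=1$, and note that $\chi_k=(1+k\lambda)\mu_k$. The first two orders of (15) and (16) give

$$X_1=-\frac{\lambda+2\gamma}{2\gamma\lambda},\qquad Y_1=\frac{\sigma\lambda^2+\gamma\lambda+2\gamma^2}{2\gamma\lambda},$$

$$X_0=-3,\qquad \mu_0=-\frac{\sigma(\lambda^2+2\gamma^2)}{2\gamma^2},\qquad Y_0=3\gamma+\frac{\sigma(1+2\gamma)\lambda^2}{2\gamma^2},$$

$$\mu_2=\lambda+\frac{9\lambda^2+(10\gamma+4\gamma^2)\lambda+4\gamma^2}{12\lambda(\lambda+\gamma)},\qquad X_2=-\frac{3\lambda^3+3g\lambda^2+4\gamma g\lambda+4\gamma^2}{6\gamma\lambda^2},$$

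$$Y_2=-\chi_2-(2\lambda+\gamma)X_2-\chi_1Y_1 .$$

The coefficient of $|z|^2ze^{\lambda\tau}$ in $\chi Y$ is

$$[\chi Y]=\chi_0Y_1+\chi_1Y_0+\chi_2Y_1^*+\chi_1^*Y_2,$$

and likewise for $\chi X$. The corresponding coefficient in $f$ is $-2\lambda[\mu_0+(1-6\lambda)\mu_2-1+3\lambda+6\lambda^2]$. Since $(\lambda+\gamma)^2+d^2=2\gamma\lambda(1+\lambda)$, equation (17) yields $\ell=\gamma\lambda\,\Xi/(\lambda+2\gamma)$, where

$$\Xi=(1+\lambda)\left[\mu_0+(1-6\lambda)\mu_2-1+3\lambda+6\lambda^2\right]+\frac{(\lambda+\gamma)[\chi Y]+d^2[\chi X]}{\lambda+2\gamma}.$$

Substituting the coefficients above and collecting partial fractions,

$$\Xi=-\frac{\sigma^2\lambda^3}{2\gamma^3}-\frac{3\sigma(1-\gamma)\lambda}{2\gamma}-\frac\sigma4+\frac{\gamma(3\gamma-1)}{3\lambda}+\frac{\gamma^2}{3\lambda^2}-\frac{\gamma(1-\gamma)(3-4\gamma)}{3(\lambda+\gamma)} .$$

With $q=\sigma\omega^2/\gamma^2=1+d^2/\gamma^2>1$, this gives

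$$\operatorname{Re}\ell=-\frac{\gamma\sigma\omega^2}{4\gamma^2+\omega^2}\left[\frac{(q-1)(q-\sigma)}{q}+\frac{(1+2\sigma)(2+\sigma-q)}{4(\sigma+q)}\right].$$

Recall that $0<\sigma<1$. If $q<2+\sigma$, both terms in the bracket are positive. If $q\ge2+\sigma$, the first is at least $1$ and the second exceeds $-3/4$. Thus $\operatorname{Re}\ell<0$ in every case. ∎

The bifurcation in (b) is nondegenerate, so it persists for $\omega_d$ in an interval around $\omega_1$. A single triad therefore gives stable combs on both sides of the resonance. In the two-mode theory, combs on the two sides require separate couplings to different modes [4].

The window appears already at moderate mismatch. Take $\Gamma_1:\Gamma_2:\Gamma_3=2:5:15$, $\Delta=0$ and $\delta=10$. Then

$$L=25.385,\qquad \xi=\frac{0.572-50.702\,I}{52.882+1.45\,I},\qquad p=\xi^2-26.41\,\xi+0.26 .$$

So $H<0$ at $I=1$ and $I=10$, while $H>0$ at $I=1/2$ and $I=15$. By Result 1 and (6), the stationary response is unstable at least from 3.5 dB to 20 dB above the parametric threshold.

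We finally turn to the daughter frequencies. Without a comb they are given by (2), a relation familiar from optics [8]. They are independent of the drive level and have slopes $\gamma_2$ and $\gamma_3$ with respect to $\omega_d$. In this model, the planes of unequal slope reported in [3] therefore indicate $\Gamma_2\neq\Gamma_3$. With a comb, the frequencies shift by $\pm\Gamma\nu$. Let $\bar j_2=\sum j|b_j|^2/\sum|b_j|^2$ be the mean line index of mode 2, and define $\bar j_3$ likewise.

**Result 4.** *Every comb, at any amplitude, satisfies*

$$\Gamma\nu=\Omega\,\frac{\Gamma_2\,\bar j_3-\Gamma_3\,\bar j_2}{\Gamma_2+\Gamma_3}. \tag{18}$$

*Near onset, with the lines labelled so that $\nu\to0$, the shift vanishes identically if $\Gamma_2=\Gamma_3$. For the combs of Result 3 with $|\delta|$ large, it is nonzero, grows in proportion to $F-F_c$, and has the sign of $(\Gamma_2-\Gamma_3)\delta$.*

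Let $\langle\cdot\rangle$ denote the average over a period. From $\langle M'\rangle=0$ we get $\gamma_2\langle|b|^2\rangle=\gamma_3\langle|c|^2\rangle$. Averaging $\operatorname{Im}(b^*b')$ and $\operatorname{Im}(c^*c')$, using (3) and (5), gives

$$(\nu+\bar j_2\omega+\gamma_2\delta)\langle|b|^2\rangle=\langle\operatorname{Im}(aw^*)\rangle=(-\nu+\bar j_3\omega+\gamma_3\delta)\langle|c|^2\rangle .$$

Hence $(\nu+\bar j_2\omega)/\gamma_2=(-\nu+\bar j_3\omega)/\gamma_3$, which is (18).

Near onset $\arg w$ is periodic, and (3) gives

$$(\arg b-\arg c)'=-\varepsilon\delta-\frac MN\left[\delta+(\arg w)'\right].$$

The left side has mean $2\nu$. If $\varepsilon=0$, then $M=0$ on the comb, and $\nu=0$. Otherwise put $n=-\varepsilon N/M$. Since $M'/M=n-1$, we have $\langle n\rangle=1$, and therefore

$$\nu=\frac\varepsilon2\left[\delta\left\langle\frac{(n-1)^2}{n}\right\rangle+\left\langle(\arg w)'\left(\frac1n-1\right)\right\rangle\right].$$

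Both averages are of order $|z|^2$, with coefficients that stay bounded as $|\delta|\to\infty$. The coefficient of the first has a positive limit, because $n-1=\beta\mu'+\dots$ in that limit. The first term therefore dominates, and $|z|^2$ is proportional to $F-F_c$ to leading order. ∎

Equation (18) contains only the damping ratio and the line powers, so it can be tested on a measured spectrum. It also shows that the shift requires sidebands, in agreement with the observation in [3] that the shift and the comb appear together.

In summary, the onset of three-mode combs is decided by one explicit cubic, and unequal daughter damping permits stable combs at detunings where the two-mode theory excludes their onset. The conditions concern combs that grow out of the stationary response, and do not exclude isolated combs of large amplitude. Stability has been proved in the two regimes of Result 3. No fit to the device of [3] has been attempted, since the drive dependence of its spacing may involve cubic terms omitted from (3). The two means $\Gamma_A$ and $\Gamma_H$, together with (13) and (18), give predictions that can be tested with ring-down measurements and comb spectra.

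**References**

[1] L. S. Cao, D. X. Qi, R. W. Peng, M. Wang and P. Schmelcher, Phys. Rev. Lett. **112**, 075505 (2014).

[2] A. Ganesan, C. Do and A. Seshia, Phys. Rev. Lett. **118**, 033903 (2017).

[3] A. Ganesan, C. Do and A. Seshia, "Phononic frequency comb via three-mode parametric three-wave mixing", arXiv preprint (April 2017); see also Appl. Phys. Lett. **112**, 021906 (2018).

[4] Z. Qi, C. R. Menyuk, J. J. Gorman and A. Ganesan, "Existence conditions for phononic frequency combs", arXiv:2003.10202 (2020).

[5] M. Mishra, Z. Qi and A. Ganesan, "On the nonlinear sensitivity of phononic frequency combs to physical perturbations", arXiv:2607.03837 (2026).

[6] L. A. Lugiato, C. Oldano, C. Fabre, E. Giacobino and R. J. Horowicz, Nuovo Cimento D **10**, 959 (1988).

[7] A. Amon and M. Lefranc, "Mode hopping strongly affects observability of dynamical instability in optical parametric oscillators", arXiv:physics/0605211.

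[8] A. Porzio, C. Altucci, P. Aniello, C. de Lisio and S. Solimeno, "Resonances and spectral properties of detuned OPO pumped by fluctuating sources", arXiv:quant-ph/0112180.

[9] Z. Guo and G. I. Ogilvie, "Resonant three-mode coupling in asteroseismology I", arXiv:2610.28513 (2026).

[10] F. R. Gantmacher, *The Theory of Matrices*, Vol. 2 (Chelsea, 1959), Chapter XV.

[11] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed. (Springer, 2004), Chapters 3 and 5.
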